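\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bor}{\mathfrak b}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathsf d}
\newcommand{\out}{\mathrm{out}}
\newcommand{\gh}{\mathrm{gh}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ad}{Ad}

\title{On the Equivalence of Toda and WZNW Conformal Blocks\\ on the Torus at Any Rank and Level}
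\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equivalence of WZNW and Toda conformal blocks on a torus with punctures is known for $\mathfrak{sl}_2$. Chen, Hsin and Koroteev argued for it in the case of $\mathfrak{sl}_3$ at the critical level. We prove such an equivalence for every simple Lie algebra, every complex level and any number of punctures. WZNW blocks with Whittaker modules at the punctures are shown to be isomorphic to Toda blocks with additional degenerate fields. The isomorphism is explicit, includes all descendants and involves no integral transform. Away from the critical level it takes the Knizhnik-Zamolodchikov-Bernard (KZB) connection to the Toda connection. We apply it to the non-stationary elliptic Calogero-Moser system at integer coupling and to the elliptic Gaudin model.
\end{abstract}

\tableofcontents

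\section{Introduction}

The AGT duality \cite{AGT,Wyl} expresses instanton partition functions of four dimensional $\mathcal N=2$ gauge theories through conformal blocks of Liouville and Toda theories. A surface operator can enter it in two ways. It may appear as a degenerate Toda field \cite{AGGTV}, or it may replace the $\cW$-algebra by an affine Lie algebra, which leads to the Wess-Zumino-Novikov-Witten (WZNW) model \cite{AT}. One therefore expects WZNW blocks to be Toda blocks with extra degenerate fields.

For $\mathfrak{sl}_2$ this was found on the sphere by Ribault and Teschner \cite{RT} and extended to all genera by Hikida and Schomerus \cite{HS}. For $\mathfrak{sl}_3$ on the sphere, Ribault \cite{Rib} showed that Sklyanin's separation of variables matches the two sets of differential equations only at the critical level. Chen, Hsin and Koroteev \cite{CHK}, besides their study of the XXX/Gaudin duality, considered $\mathfrak{sl}_3$ on the torus with one puncture. They compared third order equations at leading order near the critical level, using a proposed $\mathcal W_3$ Ward identity, and conjectured that a matching holds at that level in every rank. This torus equivalence is our subject.

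Later work away from the critical level has been mainly in genus zero. Path integral reductions in higher rank were developed in \cite{CHR,CGHL}. The closest to ours is Section 3.3 of \cite{CGHL}, where $\mathfrak{sl}_3$ correlators on the sphere are reduced to Toda correlators after the momentum of the non-simple root is set to zero. A Whittaker-like functional also relates the integral representations of the two kinds of blocks in \cite{AFO}. Arakawa and Li \cite{AL} proved that Drinfeld-Sokolov (DS) reduction is a braided equivalence on Weyl modules at irrational level. Sun \cite{Sun} extended the twisted reduction of Arakawa and Frenkel \cite{AF} to meromorphic characters for any Lie algebra, and derived an irregular KZ-BPZ correspondence for $\mathfrak{sl}_2$ on the sphere. The general principle that Whittaker coefficients of affine blocks are computed by DS reduction belongs to the geometric Langlands program; see \cite{GLC} for the critical level.

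Let $\g$ be simple of rank $r$, let $k\in\C$ be any level, and put $\kappa=k+h^\vee$. Our result is an isomorphism between the whole space of WZNW blocks on the torus and the whole space of Toda blocks. With Whittaker vectors $w_j$ at punctures $z_1,\dots,z_n$, its restriction to primary fields reads
\begin{equation}\label{intro}
\Big\langle\prod_{j=1}^n w_j(z_j)\Big\rangle^{\rm WZNW}_{\lambda,\tau}
=\frac{\Theta}{Z}\,\Big\langle\prod_{j=1}^n \mathsf V_{\Lambda_j+\kappa\rho^\vee}(z_j)\prod_{i=1}^r\prod_{j=1}^n \mathsf V_{-\kappa\omega_i^\vee}(y_{ij})\Big\rangle^{\rm Toda}_\tau .
\end{equation}
Here $\lambda$ is the twist, $\alpha_i(\lambda)=\sum_j(z_j-y_{ij})$, and $\Theta$, $Z$ are explicit products of theta functions. For $\mathfrak{sl}_2$ this is the chiral form of the genus one formula of \cite{HS}. In higher rank the Whittaker vectors see only the momenta of the simple roots, as in \cite{CGHL}. We prove that the remaining WZNW data are carried exactly by the Toda descendants.

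From \cite{HS} we take the idea of treating the zeros of the raising current as positions of degenerate fields. From \cite{AF,Sun} we take the twisted local reduction. The main new step is the proof that the resulting global map is bijective. It rests on a property of the torus: for generic $\lambda$, none of the line bundles attached to the roots has any cohomology.

One case considered in \cite{CHK} is not covered. For $\mathfrak{sl}_N$ with $N\ge3$ and a single minimal puncture, we treat integer spin but not generic complex spin. Our formula for this case has $N-1$ degenerate fields and involves descendants, whereas the formula of \cite{CHK} has one degenerate field.

In Section~\ref{s2} we define the two kinds of blocks and state the theorem, which is proved in Section~\ref{s3}. Section~\ref{s4} derives \eqref{intro} and treats the Calogero-Moser and Gaudin systems. Open questions are collected in Section~\ref{s5}.

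\section{WZNW and Toda Conformal Blocks on a Torus with Punctures}\label{s2}

Write $\g=\n_-\oplus\h\oplus\n$, $\bor=\h\oplus\n$ and $\bor_-=\h\oplus\n_-$. The invariant form gives long roots squared length $2$ and identifies $\h$ with $\h^*$. Root vectors satisfy $(e_\alpha,e_{-\alpha})=1$, and we set $e_i=e_{\alpha_i}$, $f_i=e_{-\alpha_i}$, $f=\sum_if_i$. The fundamental coweights are $\omega_i^\vee$, their sum is $\rho^\vee$, and $H$ is the adjoint torus. Currents are denoted by $J_x(t)=\sum_m J_{x,m}t^{-m-1}$. We put $\theta(z)=\theta_1(z|\tau)$ and $\zeta=\theta'/\theta$, so that $\zeta(z+1)=\zeta(z)$ and $\zeta(z+\tau)=\zeta(z)-2\pi i$.

\subsection{The KZB Equations}

Fix finitely many marked points $x_p\in\C$, distinct modulo $\Z+\tau\Z$, with local coordinates $t=z-x_p$. Fix framings $g_p\in H$ and a twist $\lambda\in\h$ such that
\begin{equation}\label{generic}
\alpha(\lambda)\notin\Z+\tau\Z\qquad\text{for every root }\alpha .
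\end{equation}
Let $\cO_\beta$ be the space of meromorphic functions with poles only at the marked points and their translates, obeying
\[
\varphi(z+1)=\varphi(z),\qquad \varphi(z+\tau)=e^{2\pi i\beta(\lambda)}\varphi(z).
\]
By Serre duality, $\cO_{-\beta}$ is the orthogonal complement of $\cO_\beta$ in $\bigoplus_p\C((t))$ for the sum of residues. By \eqref{generic} and the Riemann-Roch theorem, for every root $\alpha$,
\begin{equation}\label{RR}
\bigoplus_p\C((t))=\cO_\alpha\oplus\bigoplus_p\C[[t]] .
\end{equation}
For $\cO_0$ the two summands meet in the constants, and their sum has codimension one.

Embed $\g_\out=\bigoplus_\beta\g_\beta\otimes\cO_\beta$ in $\bigoplus_p\g((t))$ by Laurent expansion followed by $\Ad g_p$. Attach a $\g$-module $V_p$ to each point, and let $M_p$ be the induced module of level $k$. A \emph{WZNW block} is a $\g_\out$-invariant functional $\ell$ on $\bigotimes_pM_p$. With $\mathbf V=\bigotimes_pV_p$, the PBW theorem gives
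\begin{equation}\label{PBW}
\Big(\bigotimes_pM_p\Big)\Big/\g_\out\;\cong\;S(\h)\otimes\mathbf V/\h\mathbf V,
\end{equation}
where $S(\h)$ is generated by the modes $J_{h,-1}$ at the first point.

For a field $X$ define $\Per X=\sum_p\Res_p\,\zeta(z-x_1)X(z)$. When the points lie in one period parallelogram and $X$ is elliptic, this is the $A$-period of $X$. For $\kappa\ne0$ the KZB connection is
\begin{equation}\label{conn}
\begin{gathered}
\nabla\ell=\delta\ell-\ell\circ\mathcal D,\\
\mathcal D=\sum_p\delta x_p\Res_pT+\frac{\delta\tau}{2\pi i}\Per T+\Per J_{\delta\lambda}-\sum_p\Res_pJ_{\delta\log g_p},
\end{gathered}
\end{equation}
where $\delta$ is a variation of the parameters and $T$ is the Sugawara tensor. It preserves the Ward identities. A flat family is determined by its restriction $F$ to $\mathbf V$, because insertions of $J_{h,-1}$ become derivatives in $\lambda$. Flatness is equivalent to the KZB equations for $F$ \cite{Ber,FW}. The last term of $\mathcal D$ only records the change of framing. Points with trivial $V_p$ do not affect $F$.

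\subsection{Toda Modules from Drinfeld-Sokolov Reduction}

Introduce ghosts $b_\alpha,c^\alpha$ of weights $\alpha,-\alpha$ for $\alpha>0$, with $b_\alpha(z)c^\beta(w)\sim\delta_\alpha^\beta/(z-w)$. Let $\mathcal F$ be their vacuum module and $\cV=V^k(\g)\otimes\mathcal F$. Put
\begin{align*}
Q&=\sum_\alpha J_{e_\alpha}c^\alpha-\frac12\sum_{\alpha,\beta,\gamma}([e_\alpha,e_\beta],e_{-\gamma})\,c^\alpha c^\beta b_\gamma-\sum_ic^{\alpha_i},\qquad \dd=\Res Q,\\
\hat J_x&=J_x+\sum_{\alpha,\gamma}([x,e_\alpha],e_{-\gamma}):\!b_\gamma c^\alpha\!:.
\end{align*}
We use the following standard facts \cite[Ch.~15]{FBZ}. The fields $\hat J_x$ with $x\in\bor_-$ form a current algebra with cocycle $\kappa(\,,)$. The algebra $\cW=H^0(\cV,\dd)$ is the kernel of $\dd$ in the vertex subalgebra that they generate. For $\kappa\neq0$ its stress tensor is cohomologous to
\[
T_{\cW}=T_0+\partial\hat J_{\rho^\vee},\qquad T_0=T_{\rm Sug}+T_\gh,\qquad T_\gh=-\sum_\alpha:\!b_\alpha\partial c^\alpha\!: .
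\]

Let $s\in H((t))$ and $A=s^{-1}\partial s$. Multiply every generating field of nonzero weight $\beta$ by $s^{-\beta}$, and replace $J_h$ by $J_h-k(h,A)$. This preserves all operator products. It therefore defines a twisted action $a\mapsto a^s(t)$ of $\cV$ on any of its modules. Point splitting gives
\[
\hat J_x^s=s^\beta\hat J_x\quad(x\in\g_{-\beta},\ \beta>0),\qquad \hat J^s_h=\hat J_h-\kappa(h,A),
\]
\[
T^s_{\rm Sug}=T_{\rm Sug}-J_A+\tfrac k2(A,A),\qquad
T^s_\gh=T_\gh-(\hat J_A-J_A)+\tfrac{h^\vee}2(A,A)+(\rho,\partial A).
\]
Adding these up, we obtain
\begin{equation}\label{Ts}
T_{\cW}^s=T_0-\hat J_A+\frac\kappa2(A,A)+\partial\big(\hat J_{\rho^\vee}+(\rho-\kappa\rho^\vee,A)\big).
\end{equation}
The differential $\dd^s=\Res Q^s$ imposes the constraints $J_{e_i}=s^{\alpha_i}$. Put $\Phi_0=\sum_is^{\alpha_i}f_i$. For $x\in\g_{-\beta}\subset\bor_-$,
\begin{equation}\label{dJ}
[\dd^s,\hat J_x]=\sum_{\alpha>0}:\!c^\alpha\Big(\hat J_{[e_\alpha,x]_-}+([e_\alpha,x],\Phi_0)\Big)\!:+\;\mathrm{const}\cdot\partial c^\beta .
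\end{equation}
The subscript $-$ denotes projection to $\bor_-$, and the last term is absent for $\beta=0$.

Let $\mu$ be a coweight with $\alpha_i(\mu)\ge-1$ for all $i$. Let $\chi$ be the character of $\n$ with $\chi(e_i)=1$ if $\alpha_i(\mu)=-1$, and $\chi(e_i)=0$ otherwise. We call $(V,\mu)$ \emph{admissible} if $V$ is a finitely generated $\g$-module in which each vector is killed by all sufficiently long products of the operators $x-\chi(x)$, $x\in\n$.

For such a pair let $M$ be the module induced from $V$. Let $B\subset M\otimes\mathcal F$ be generated from $V\otimes|0\rangle$ by the currents $\hat J_x$, $x\in\bor_-$. It is the module over these currents induced from $V$. The \emph{Toda module} is
\[
\cT(V,\mu)=\ker\big(\dd^s|_B\big),\qquad s=t^\mu,
\]
with the twisted action of $\cW$.

This is the usual reduction $H^0(M\otimes\mathcal F,\dd^s)$. Indeed, let $C$ be generated from $B$ by the modes of $c^\alpha$. It is a subcomplex by \eqref{dJ}, with $B$ as its part of ghost number zero. As in \cite[\S15.2]{FBZ}, $M\otimes\mathcal F$ is the tensor product of $C$ with the complex generated by the negative modes of $b_\alpha$ and $\hat J_{e_\alpha}$, whose cohomology is $\C$.

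There are two basic examples.
\begin{itemize}
\item For dominant $\mu$, any module in category $\cO$ is admissible. If $V$ is finite dimensional with highest weight $\Lambda$, we get the module $T_{\Lambda,\mu}$ of \cite{AF}. It is the degenerate field of momentum $\Lambda-\kappa\mu$, and is irreducible for irrational $\kappa$.
\item For $\mu=-\rho^\vee$ we may take the Whittaker module $\mathrm{Wh}(\Lambda)$. It is generated by a vector $w$ with $e_iw=w$ and has the central character of highest weight $\Lambda$. In Section~\ref{s41} we check that $\cT$ is then the Verma module of momentum $\Lambda+\kappa\rho^\vee$.
\end{itemize}
Momenta refer to Fock modules of the currents $\hat J_h$. The field $\mathsf V_P$ has dimension $(P,P+2\rho-2\kappa\rho^\vee)/2\kappa$.

Given $\cW$-modules $\cT_p$, a \emph{Toda block} is a functional on $\bigotimes_p\cT_p$ which is invariant under $\sum_p\Res_p\varphi(z)a(z)$ for all $a\in\cW$ and $\varphi\in\cO_0$. The Toda connection is given by the first two terms of $\mathcal D$ in \eqref{conn}, with the stress tensor of $\cW$. Null vector (BPZ) equations are part of this definition, since null vectors vanish in the modules.

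\subsection{The Duality}

Attach an admissible pair $(V_p,\mu_p)$ to each marked point, with $\sum_p\mu_p=0$. For $u\in H$ set
\begin{equation}\label{sdef}
s(z)=u\prod_p\theta(z-x_p)^{\mu_p},\qquad\lambda=-\sum_px_p\mu_p ,
\end{equation}
and assume \eqref{generic}. Then $s^\beta\in\cO_{-\beta}$. Define the framings by
\[
s(x_p+t)=g_p\,s_p(t),\qquad s_p(t)=t^{\mu_p}\gamma_p(t),\qquad\gamma_p(0)=1 .
\]
The operator $R_p=\exp(-\Res\hat J_{\log\gamma_p})$ contains only positive modes. It preserves $B_p$ and conjugates the action twisted by $t^{\mu_p}$ into the action twisted by $s_p$. Write $R=\bigotimes_pR_p$.

Pair $b_\alpha$ with $\cO_\alpha$ and $c^\alpha$ with $\cO_{-\alpha}$, using the same framings. These modes anticommute, and by \eqref{RR} they complement the modes that kill the vacuum. Hence the ghost blocks form a line. Let $\ell_\gh$ be the one whose value on the vacuum is $Z$, where
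\begin{equation}\label{ZTheta}
Z=\prod_{\alpha>0}\frac{\theta(\alpha(\lambda))}{\eta(\tau)},\qquad
\Theta=\prod_{p<q}\left(\frac{\theta(x_p-x_q)}{\theta'(0)}\right)^{-\kappa(\mu_p,\mu_q)} .
\end{equation}

\begin{theorem}
For every simple $\g$ and every $\kappa\in\C$, the formula
\begin{equation}\label{main}
\cB=\Theta^{-1}\,(\ell\otimes\ell_\gh)\circ R
\end{equation}
defines an isomorphism from the WZNW blocks $\ell$ with modules $M_p$ onto the Toda blocks $\cB$ with modules $\cT(V_p,\mu_p)$. It identifies families that are holomorphic in $(u,x_p,\tau)$. For $\kappa\ne0$ it takes the KZB connection, pulled back to these parameters, to the Toda connection.
\end{theorem}

Table~\ref{tab} gives the dictionary for Whittaker punctures. Further punctures with arbitrary modules in category $\cO$ may be added, with $\mu_p=0$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|}
\hline
WZNW model & Toda theory\\
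\hline\hline
Whittaker module $\mathrm{Wh}(\Lambda)$ & Verma module of momentum $\Lambda+\kappa\rho^\vee$\\ \hline
Vacuum at a zero of $s^{\alpha_i}$ & Degenerate field $\mathsf V_{-\kappa\omega_i^\vee}$\\ \hline
Twist and framings at $n$ punctures & Positions of $rn$ degenerate fields\\ \hline
KZB connection ($\kappa\neq0$) & Toda connection\\ \hline
Gaudin Hamiltonians ($\kappa=0$) & Currents of $\cW$\\ \hline
\end{tabular}
\caption{The two descriptions of a conformal block.}\label{tab}
\end{table}

\section{Matching of the Conformal Blocks}\label{s3}

Write $\Omega=\ell\otimes\ell_\gh$, $\mathbf B=\bigotimes_pB_p$ and $\mathbf T=\bigotimes_pR_p\cT(V_p,\mu_p)\subset\mathbf B$. In this section $\cV$ acts at $x_p$ with the twist $s_p$, and $A=s^{-1}\partial s=\sum_p\mu_p\zeta(z-x_p)$.

We first show that $\Omega$ restricts to a Toda block. We then prove bijectivity by a filtration that reduces the question to classical Higgs fields. Finally we compare the connections.

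\subsection{Ward Identities}

\begin{lemma}\label{ward}
The functional $\Omega$ is invariant under $\sum_p\Res_p\varphi\,a^s$ for all $a\in\cV$ and $\varphi\in\cO_0$.
\end{lemma}

\begin{proof}
For a generator of weight $\beta\neq0$ this is its Ward identity, because $s^{-\beta}\varphi\in\cO_\beta$. For $J_h$ the twist adds the sum of residues of an elliptic function, which is zero. Derivatives of generators are handled by integration by parts.

Now use induction on the number of generators in $a$. Write $a=\;:\!a'a''\!:$, with $a'$ a derivative of a generator. The function
\[
K(z,w)=\zeta(z-w)-\zeta(z-x_1)+\zeta(w-x_1)
\]
is elliptic in both variables. Sum the residues of $K(z,w)\varphi(w)a'(z)a''(w)$ over all marked points, taking $z$ and $w$ in either order. Both sums are killed by $\Omega$, one by the identity for $a'$ and the other by the identity for $a''$. By the Borcherds identity their difference is
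\[
\sum_p\Res_p\,\varphi(w)\Big(a(w)+\sum_{m\ge0}K_m(w)\,(a'_{(m)}a'')(w)\Big),\qquad K_m\in\cO_0 .
\]
Each $a'_{(m)}a''$ contains fewer generators than $a$, so the induction closes.
\end{proof}

Thus \eqref{main} is a Toda block. Taking $a=Q$ and $\varphi=1$ shows also that $\Omega$ kills the image of the total differential $\sum_p\dd^{s_p}$. A mode of an exact field, applied to a vector of $\mathbf T$, lies in this image. We may therefore replace an element of $\cW$ by any cohomologous field when evaluating $\Omega$ on $\mathbf T$.

Let $\mathfrak l$ be the $\bor_-$-valued part of $\g_\out$, acting on $\mathbf B$ through the currents $\hat J$. Put $\cH_B=\mathbf B/\mathfrak l\,\mathbf B$. By Lemma~\ref{ward}, $\Omega$ defines a functional on $\cH_B$. The argument leading to \eqref{PBW} identifies $\cH_B$ with $S(\h)\otimes\mathbf V/\h\mathbf V$, where $S(\h)$ is now generated by the $\hat J_{h,-1}$. For $v\in\mathbf V$,
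\[
\Omega\big(\hat J_{h_1,-1}\cdots\hat J_{h_m,-1}v\big)=Z\,\ell\big(J_{h_1,-1}\cdots J_{h_m,-1}v\big)+\text{terms with fewer currents}.
\]
Since $Z\ne0$, the map $\ell\mapsto\Omega|_{\mathbf B}$ is an isomorphism onto $\cH_B^*$.

Let $\cH_W$ be the quotient of $\mathbf T$ by the Toda Ward identities. Every functional on $\cH_B$ comes from some $\Omega$, and so kills these identities. Hence the inclusion $\mathbf T\subset\mathbf B$ induces a map
\begin{equation}\label{iota}
\iota:\cH_W\longrightarrow\cH_B .
\end{equation}
The first assertion of the theorem says that $\iota$ is bijective.

\subsection{Local Structure of the Toda Modules}

We work at one point and drop its label. Choose a finite dimensional $\n$-stable subspace $V^0$ that generates $V$, so that $V=U(\bor_-)V^0$. A vector of $V^0$ has degree at most $m$ if it is killed by all products of the operators $e_\alpha-\chi(e_\alpha)$ of total height greater than $m$.

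Give $x\in\g_{-\beta}\subset\bor_-$ and all modes of $\hat J_x$ degree $1+\hgt\beta$. Give the modes of $c^\alpha$ degree $\hgt\alpha$. This defines exhaustive filtrations on $V$, $B$ and $C$ that start in degree zero, and commutators of these modes lower the degree by at least one. Commuting $e_\alpha$ through $U(\bor_-)$ shows that $e_\alpha-\chi(e_\alpha)$ lowers the filtration on $V$ by $\hgt\alpha$.

Consider the space of local Higgs fields
\[
X=\Phi_0+t^{-1}\bor[[t]],\qquad\Phi_0=\sum_is^{\alpha_i}f_i .
\]
Positive modes act by zero on $\gr B=S(t^{-1}\bor_-[t^{-1}])\otimes\gr V$. So $\gr B$ is a module over the coordinate ring $\C[X]$, with $\hat J_x(t)$ acting as the function $(x,\Phi(t))$. The group $\mathsf N_+=\exp\n[[t]]$ acts on $X$ by conjugation, since $\Phi_0$ has at most a simple pole.

\begin{lemma}\label{local}
There is an equivariant isomorphism $X\cong\mathsf N_+\times\Sigma$ for an affine space $\Sigma$. The group $\mathsf N_+$ acts on $\gr B$, and the kernel $\cT$ of $\dd^s$ on $B$ satisfies
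\[
\gr\cT=(\gr B)^{\mathsf N_+},\qquad\gr B=\C[X]\otimes_{\C[X]^{\mathsf N_+}}\gr\cT .
\]
\end{lemma}

\begin{proof}
Let $\g_{(m)}$ be the part of $\g$ of height $m\geq0$. The $\C[[t]]$-linear map
\[
\operatorname{ad}\Phi_0:\g_{(m+1)}[[t]]\to t^{-1}\g_{(m)}[[t]]
\]
is injective, because $\Phi_0$ is conjugate to $f$ over $\C((t))$. Diagonalizing it gives a closed complement $\Sigma_m$ to its image. Conjugation by $\exp y$, with $y\in\g_{(m+1)}[[t]]$, adds $[y,\Phi_0]$ to the component of height $m$ and leaves the lower components fixed. By induction on $m$, each point of $X$ is conjugate by a unique element of $\mathsf N_+$ to a point of $\Sigma=\Phi_0+\bigoplus_m\Sigma_m$. This holds with coefficients in any commutative algebra, which proves the first claim.

For $v\in V$ we have $\dd^s(v\otimes|0\rangle)=\sum_\alpha(e_\alpha-\chi(e_\alpha))v\otimes c^\alpha(0)|0\rangle$. Together with \eqref{dJ}, this shows that $\dd^s$ preserves the filtration on $C$. The term $\partial c^\beta$ has lower degree, so on $\gr C$ formula \eqref{dJ} becomes
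\[
\dd^s(x,\Phi)=\sum_\alpha c^\alpha\,([e_\alpha,x],\Phi).
\]
Thus $\gr C$ is the Chevalley complex of an action of $\n[[t]]$ on $\gr B$, compatible with conjugation on $X$. This action lowers the degree, and each vector is killed by $t^m\n[[t]]$ for large $m$. It therefore integrates to $\mathsf N_+$.

An equivariant module on $\mathsf N_+\times\Sigma$ is pulled back from $\Sigma$. So $\gr B\cong\C[\mathsf N_+]\otimes(\gr B)^{\mathsf N_+}$, and the higher cohomology of $\gr C$ vanishes by the Poincar\'e lemma. Since the filtration is bounded below, every invariant in $\gr B$ lifts to a cocycle in $B$.
\end{proof}

Let $P_1,\dots,P_r$ be basic homogeneous invariants of $\g$, of degrees $d_l$. Apply Lemma~\ref{local} with $V=\C$ and $s=1$. It gives elements $W_l\in\cW$ of conformal weight $d_l$ whose symbols are $P_l(\Phi(0))$. For any admissible pair, the field $W_l^s(t)$ has degree $d_l$ and acts on $\gr B$ as $P_l(\Phi(t))$. This follows from $\hat J^s_x=s^\beta\hat J_x$ and the $H$-invariance of $P_l$.

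\subsection{Gluing of Higgs Fields}

Put $\mathbf X=\prod_pX_p$ and $\mathbf N=\prod_p\mathsf N_+$, with quotient $\mathbf X/\mathbf N=\prod_p\Sigma_p$.

Let $I_B\subset\C[\mathbf X]$ be the ideal generated by the symbols of $\mathfrak l$. By Serre duality its zero scheme is $Y_B=\mathbf X\cap\g_\out$, the space of global Higgs fields of the form $\sum_is^{\alpha_i}f_i+(\bor\text{-valued})$.

Let $I_W\subset\C[\mathbf X]^{\mathbf N}$ be generated by the functions $\sum_p\Res\varphi\,P_l(\Phi_p)$ with $\varphi\in\cO_0$. Its zero scheme $Y_W\subset\mathbf X/\mathbf N$ consists of the classes whose invariants $P_l(\Phi_p)$ are expansions of elements of $\cO_0$.

\begin{lemma}\label{glue}
The projection $\mathbf X\to\mathbf X/\mathbf N$ maps $Y_B$ isomorphically onto $Y_W$.
\end{lemma}

\begin{proof}
Clearly $Y_B$ maps to $Y_W$. We check bijectivity on points with values in a commutative $\C$-algebra $\mathcal R$. Let $\mathbf N_\out$ and $\mathbf N_{\rm loc}$ be the exponentials of $\mathcal R\otimes\n_\out$ and $\bigoplus_p\n\otimes\mathcal R((t))$. By \eqref{RR} and induction on the height, each element of $\mathbf N_{\rm loc}$ factors uniquely as $n_+n_\out$, with $n_+\in\mathbf N(\mathcal R)$ and $n_\out\in\mathbf N_\out$.

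We use Kostant's slice theorem \cite{Kos}. For any commutative $\C$-algebra $\mathcal K$, the group $\exp(\n\otimes\mathcal K)$ acts freely on $f+\bor\otimes\mathcal K$, and $(P_1,\dots,P_r)$ identifies the set of orbits with $\mathcal K^r$. Conjugation by $s$ takes $\sum_is^{\alpha_i}f_i$ to $f$ and $\g_\out$ to $\g\otimes\cO_0$. So the theorem applies both to our global fields and to their Laurent expansions.

Let $(\Phi_p)$ represent a point of $Y_W$. There is a global field $\Phi'\in\sum_is^{\alpha_i}f_i+\mathcal R\otimes\bor_\out$ with the same invariants. Then $(\Phi_p)=\Ad(n_+n_\out)\Phi'$ for some element of $\mathbf N_{\rm loc}$. The field
\[
\Ad(n_\out)\Phi'=\Ad(n_+^{-1})(\Phi_p)
\]
is global and lies in $\mathbf X$. It is a point of $Y_B$ in the given class.

Conversely, suppose that two points of $Y_B$ are conjugate by $n_+\in\mathbf N(\mathcal R)$. They have the same invariants, so they are also conjugate by some $n_\out\in\mathbf N_\out$. Freeness gives $n_+=n_\out$, and uniqueness of the factorization gives $n_+=1$.
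\end{proof}

\subsection{Matching}

Give $\cH_B$ and $\cH_W$ the quotient filtrations, and put $E=\gr\mathbf B$.

\begin{lemma}\label{free}
The natural surjection $E/I_BE\to\gr\cH_B$ is an isomorphism.
\end{lemma}

\begin{proof}
It is enough to show that $E$ is free over $S(\mathfrak l)$. A homogeneous basis then lifts to a filtered basis of $\mathbf B$ over $U(\mathfrak l)$.

Write $\mathfrak l=\h\oplus\mathfrak l'$, where $\h$ is the space of constants and $\mathfrak l'$ is a graded complement. By \eqref{RR} and its analogue for $\cO_0$, the polar parts of a basis of $\mathfrak l'$, together with $t^{-1}\h$ at the first point, form a basis of $\bigoplus_pt^{-1}\bor_-[t^{-1}]$. The symbol of an element of $\mathfrak l'$ is its polar part plus zero modes. A triangular change of variables therefore gives
\[
E=S(\mathfrak l')\otimes S(t^{-1}\h)\otimes\gr\mathbf V .
\]
It remains to show that $\gr\mathbf V$ is free over the diagonal $S(\h)$.

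Fix $i$. The integers $\alpha_i(\mu_p)$ sum to zero, and by \eqref{generic} they are not all zero. So $\alpha_i(\mu_p)=-1$ for some $p$. Let $D_i$ be the operator of degree $-1$ on $\gr\mathbf V$ induced by $e_i-1$ acting at this point. It is locally nilpotent, and $[D_i,\omega_j^\vee]=-\delta_{ij}$.

The operator $D_i$ descends to the quotient of $\gr\mathbf V$ by $\omega_1^\vee,\dots,\omega^\vee_{i-1}$. Suppose that $\omega_i^\vee v=0$ in this quotient with $v\ne0$, and let $m$ be maximal with $D_i^mv\ne0$. Then
\[
0=D_i^{m+1}\omega_i^\vee v=-(m+1)D_i^mv,
\]
a contradiction. Hence $\omega_1^\vee,\dots,\omega_r^\vee$ is a regular sequence. For a graded module bounded below, this implies freeness.
\end{proof}

By Lemma~\ref{local}, $\gr\mathbf T=E^{\mathbf N}$. The symbols of the Ward identities of the fields $W_l$ generate $I_W$. We therefore have maps
\begin{equation}\label{chain}
E^{\mathbf N}/I_WE^{\mathbf N}\longrightarrow\gr\cH_W\xrightarrow{\ \gr\iota\ }\gr\cH_B=E/I_BE ,
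\end{equation}
of which the first is surjective. By Lemmas \ref{local} and \ref{glue},
\[
E/I_BE=\C[Y_B]\otimes_{\C[\mathbf X]^{\mathbf N}}E^{\mathbf N}=\C[Y_W]\otimes_{\C[\mathbf X]^{\mathbf N}}E^{\mathbf N}=E^{\mathbf N}/I_WE^{\mathbf N}.
\]
So the composite in \eqref{chain} is bijective, and then both maps are. The filtrations are exhaustive and bounded below, hence $\iota$ is bijective. This argument places no condition on $\kappa$.

The map \eqref{main} preserves holomorphic families. To see that its inverse does too, identify $\cH_B$ with $S(\h)\otimes\mathbf V/\h\mathbf V$. Its filtered pieces are finite dimensional and, by the proof of Lemma~\ref{free}, independent of the parameters. At a given parameter value, choose finitely many Toda vectors of degree at most $m$ whose images form a basis of the piece of degree at most $m$. These images vary holomorphically within that piece, so they remain a basis nearby. The inverse is thus given on each piece by a holomorphic matrix.

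\subsection{Twisting Factor}

Let $\kappa\ne0$. We first check that $\ell_\gh$ is flat for the connection \eqref{conn} built from the ghost stress tensor and the ghost Cartan current. Since the ghost blocks form a line, it suffices to evaluate on the vacuum. With $\nu=\alpha(\lambda)$, the normalized two-point function is
\[
\langle b_\alpha(w+z)c^\alpha(w)\rangle=\frac{\theta(z+\nu)\theta'(0)}{\theta(z)\theta(\nu)}
=\frac1z+\zeta(\nu)+\Big(\frac{\theta''(\nu)}{2\theta(\nu)}-\frac{\theta'''(0)}{6\theta'(0)}\Big)z+\dots
\]
The constant term is $\langle:\!b_\alpha c^\alpha\!:\rangle$ and equals $\partial_\nu\log\theta(\nu)$. The coefficient of $z$ is the contribution of $\alpha$ to $\langle T_\gh\rangle$. Since $\theta''=4\pi i\,\partial_\tau\theta$ and $\theta'(0)\propto\eta^3$, it equals $2\pi i\,\partial_\tau\log(\theta(\nu)/\eta)$. This is the required flatness for the normalization $Z$.

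Now vary $(u,x_p,\tau)$, and let $\xi(z)=\delta\log s(z)$ at fixed $z$. At fixed $t$ we have $\delta\log(g_p\gamma_p)=\xi+\delta x_pA$. The modes in $R$ commute with each other, so $\delta R=-\sum_p\Res_p\hat J_{\delta\log\gamma_p}\,R$. For any holomorphic family $\ell$ we obtain
\begin{equation}\label{var}
\begin{gathered}
\delta(\Omega R)=(\nabla\ell\otimes\ell_\gh)R+\Omega\,\mathcal D'R,\\
\mathcal D'=\sum_p\delta x_p\Res_pT_0+\frac{\delta\tau}{2\pi i}\Per T_0+\Per\hat J_{\delta\lambda}-\sum_p\Res_p\hat J_{\xi+\delta x_pA}.
\end{gathered}
\end{equation}
Varying $s(z+\tau)=e^{-2\pi i\lambda}s(z)$ gives $\xi(z+\tau)=\xi(z)-2\pi i\,\delta\lambda-\delta\tau A(z)$. Hence
\[
\xi(z)-\zeta(z-x_1)\Big(\delta\lambda+\frac{\delta\tau}{2\pi i}A(z)\Big)
\]
is elliptic. Its Ward identity allows us to replace $\mathcal D'$ by
\[
\sum_p\delta x_p\Res_p(T_0-\hat J_A)+\frac{\delta\tau}{2\pi i}\Per(T_0-\hat J_A).
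\]

Compare this with \eqref{Ts}. The total derivative there has no residues. Its period is killed by $\Omega$, because $\zeta'$ is elliptic. By the remark after Lemma~\ref{ward}, $T^s_\cW$ may be replaced by the stress tensor of $\cW$. So, inside $\Omega$ and on $\mathbf T$, the operator $\mathcal D'$ is the operator of the Toda connection plus the scalar
\begin{equation}\label{scalar}
-\frac\kappa2\Big(\sum_p\delta x_p\Res_p(A,A)+\frac{\delta\tau}{2\pi i}\Per(A,A)\Big).
\end{equation}

It remains to integrate \eqref{scalar}. First, $\Res_p(A,A)=2\sum_{q\ne p}(\mu_p,\mu_q)\zeta(x_{pq})$, where $x_{pq}=x_p-x_q$. Next put $G_{pq}=\zeta(z-x_p)-\zeta(z-x_q)$. Since $\sum_p\mu_p=0$, we have $(A,A)=-\sum_{p<q}(\mu_p,\mu_q)G_{pq}^2$. The addition formula for the Weierstrass functions reads
\[
\big(G_{pq}+\zeta(x_{pq})\big)^2=\frac{\theta'''(0)}{\theta'(0)}-\zeta'(z-x_p)-\zeta'(z-x_q)-\zeta'(x_{pq}).
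\]
The periods of $G_{pq}$ and of $\zeta'(z-x_p)$ vanish. Using $\zeta'+\zeta^2=4\pi i\,\partial_\tau\log\theta$, we find
\[
\Per G_{pq}^2=-4\pi i\,\partial_\tau\log\frac{\theta(x_{pq})}{\theta'(0)} .
\]
Therefore \eqref{scalar} equals $\delta\log\Theta$. Equation \eqref{var} now says that the Toda covariant derivative of $\cB$ is $\Theta^{-1}(\nabla\ell\otimes\ell_\gh)R$, the image of $\nabla\ell$ under \eqref{main}. This completes the proof of the theorem.\qed

\section{Separation of Variables and Integrable Systems}\label{s4}

\subsection{Whittaker Punctures}\label{s41}

We first identify $\cT(\mathrm{Wh}(\Lambda),-\rho^\vee)$. By \cite{Kos}, $\gr\mathrm{Wh}(\Lambda)$ is the ring of functions on the nilpotent elements of $f+\bor$. Here $X=t^{-1}(f+\bor[[t]])$. Apply the slice theorem over $\C[[t]]$ together with Lemma~\ref{local}. It shows that $\gr\cT$ is the polynomial ring in the coefficients of $P_l(\Phi)\in t^{-d_l}\C[[t]]$, with the leading coefficients set to zero. The remaining coefficients are the symbols of the negative modes of the $W_l$. So the ordered monomials in these modes, applied to $w$, form a basis, and $\cT$ is a Verma module.

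There is a map of $\bor_-$-modules $\mathrm{Wh}(\Lambda)\to\C_\Lambda$ with $w\mapsto1$, given by the Harish-Chandra projection. It induces a map from $B$ to a Fock module. Since $\hat J_h^s=\hat J_h+\kappa(h,\rho^\vee)/t$, the momentum is $\Lambda+\kappa\rho^\vee$.

Now place $(\mathrm{Wh}(\Lambda_j),-\rho^\vee)$ at $z_j$ and $(\C,\omega_i^\vee)$ at $y_{ij}$, for $1\le j\le n$ and $1\le i\le r$. Then \eqref{sdef} becomes
\begin{equation}\label{sov}
\begin{gathered}
s^{\alpha_i}(z)=u^{\alpha_i}\prod_{j}\frac{\theta(z-y_{ij})}{\theta(z-z_j)},\\
\alpha_i(\lambda)=\sum_j(z_j-y_{ij}),\qquad g_j^{\alpha_i}=\Res_{z_j}s^{\alpha_i}.
\end{gathered}
\end{equation}
By \eqref{RR}, the twist and the residues determine $s$. So $(u,y)\mapsto(\lambda,g_1,\dots,g_n)$ is a local change of variables wherever the zeros are simple and distinct. The Whittaker vectors and the vacua are cocycles fixed by $R$. The theorem gives the following.

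\begin{corollary}\label{c1}
For $\kappa\ne0$, local solutions $F$ of the KZB equations with Whittaker modules at $n$ punctures are in bijection with flat Toda blocks with $n$ Verma modules and $n$ degenerate fields of each fundamental type. In the variables \eqref{sov}, the primary components are related by \eqref{intro}, with $\Theta$ and $Z$ given by \eqref{ZTheta}.
\end{corollary}

For $\mathfrak{sl}_2$ the module $\mathrm{Wh}(\Lambda)$ is spanned by the powers of $h$ applied to $w$, and these act on $F$ as derivatives in the framings. So the primary component determines $F$, and it is the correlator in the $\mu$-basis of \cite{RT,HS}. The exponents in $\Theta$ are $\mp\kappa/2$, which agree with the exponents $\pm1/2b^2$ found there for $b^{-2}=-\kappa$.

\subsection{Elliptic Calogero-Moser System}

The theorem also applies to the usual KZB equations with values in a finite dimensional weight space. Let $\kappa\ne0$. Let $M^-_j$ be the Verma module of $\g$ with lowest weight $-\Lambda_j$, and let $\Psi(\lambda,z,\tau)$ be a KZB solution with values in $(\bigotimes_jM_j^-)[0]$. Lowest weights are only a matter of convention, by the Chevalley involution.

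\begin{corollary}\label{c2}
The solutions $\Psi$ embed into the flat Toda blocks of Corollary~\ref{c1}. Each component of $\Psi$ equals $\Theta/Z$ times the value of the associated block on a finite sum of descendants. This sum depends on the component and on the parameters, but not on $\Psi$.
\end{corollary}

\begin{proof}
Let $v_j$ be the lowest vector of $M_j^-$. The functional $w_j(e_{i_1}\cdots e_{i_m}v_j)=(-1)^m$ is a Whittaker vector in the full dual of $M_j^-$. It defines a pairing of $\mathrm{Wh}(\Lambda_j)$ with $M_j^-$. The KZB operators are given by elements of $U(\g)^{\otimes n}$ that do not depend on the modules. Therefore $F(v)=\langle v,(g_1\otimes\dots\otimes g_n)\Psi\rangle$ is a solution as in Corollary~\ref{c1}.

We claim that the pairing has no kernel in $M_j^-$. The kernel is a submodule on which $w_j$ vanishes. If it is nonzero, it contains the unique simple Verma submodule. That submodule is generated by a product of Shapovalov elements applied to $v_j$. Each such element is a monomial in the $e_i$ plus terms containing non-simple root vectors \cite[\S\S4.1, 4.2, 4.12, 5.1]{Hum}. So $w_j$ takes the value $\pm1$ on the generator, which proves the claim.

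Hence every functional on the finite dimensional zero weight space comes from some $v\in\mathbf V$. By the bijectivity of \eqref{iota}, the class of $v$ is represented by a vector of $\mathbf T$.
\end{proof}

Take $\g=\mathfrak{sl}_N$, one puncture at $z=0$, and $\Lambda=Nm\omega_1$ with $m\in\Z_{\ge0}$. The irreducible quotient of $M^-$ has a one dimensional zero weight space. Project $\Psi$ to it, and multiply by $Z$ and a suitable function of $\tau$. The result $\psi$ solves \cite{FV,CHK}
\begin{equation}\label{CM}
4\pi i\kappa\,\partial_\tau\psi=\Big(\sum_a\frac{\partial^2}{\partial\lambda_a^2}-2m(m+1)\sum_{a<b}\wp(\lambda_a-\lambda_b)\Big)\psi .
\end{equation}
The hypergeometric solutions of Felder and Varchenko \cite{FV} arise in this way. By Corollary~\ref{c2}, every such $\psi$ is $\Theta$ times a $\cW_N$ block of descendants, with $N-1$ degenerate fields at
\[
y_i=\lambda_{i+1}-\lambda_i,\qquad i=1,\dots,N-1 .
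\]
This holds for all $N$ and all $\kappa\neq0$. It extends the identification $y=\lambda_2-\lambda_1$ proposed in \cite{CHK} to all components of the twist.

As a check, let $m=0$ and $q=e^{2\pi i\tau}$. Then $Z\Psi=e^{2\pi i(P,\lambda)}q^{(P,P)/2\kappa}\eta^{-r}$ is a solution for any $P\in\h$. Multiplying by $\Theta^{-1}$ gives the torus block of free bosons with charges $-\kappa\mu_p$ and loop momentum $P$, as expected.

\subsection{The Critical Level}

At $\kappa=0$ we have $\Theta=1$. The center $\mathfrak z$ of $V^k(\g)$ maps isomorphically onto $\cW$ \cite{FF}, and its modes act on WZNW blocks as the higher elliptic Gaudin Hamiltonians. A joint eigenvalue is a homomorphism of differential algebras $\sigma:\mathfrak z\to\cO_0$, that is, an oper for the Langlands dual algebra on the punctured torus. Write $\cT_p/\sigma$ for the quotient of $\cT(V_p,\mu_p)$ on which every $a(t)$, $a\in\mathfrak z$, acts as $\sigma(a)(x_p+t)$.

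\begin{corollary}
At the critical level, the space of WZNW blocks with Gaudin eigenvalue $\sigma$ is dual to $\bigotimes_p\cT_p/\sigma$.
\end{corollary}

\begin{proof}
The twist of a field is expressed through the nonnegative Cartan modes acting on it \cite{Li}, \cite[\S2.1]{AF}. These modes kill $\mathfrak z$, so $a^s=a$ for $a\in\mathfrak z$. By the remark after Lemma~\ref{ward}, the isomorphism \eqref{main} intertwines the modes of $a$ on the two sides. On a functional with eigenvalue $\sigma$, the Toda Ward identities hold automatically by the residue theorem.
\end{proof}

Consider the configuration \eqref{sov}. Let $\sigma$ be regular away from the $z_j$, with the singularities prescribed by the $\Lambda_j$. The factor at each $z_j$ is one dimensional. By \cite[Thm.~18.3.1]{FG}, the factor at $y_{ij}$ has the dimension of the $i$th fundamental representation of the dual algebra. The eigenspace is thus a tensor product with one factor for each $y_{ij}$, and in this sense the $y_{ij}$ are separated variables for every simple $\g$.

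\section{Future Directions}\label{s5}

The most immediate open case is \eqref{CM} with complex $m$ and $N\ge3$, which describes the $\mathcal N=2^*$ theory at generic mass. A minimal puncture supplies a pole for only one of the functions $s^{\alpha_i}$. If there is no other puncture, the remaining ones are constant and \eqref{generic} fails. This suggests that a Toda block with a single degenerate field, as in \cite{CHK}, describes the leading coefficient of the WZNW block along the line $\lambda\in\C\,\omega_1^\vee$. We have not proved this.

On a curve of genus $g$, a line bundle without cohomology has degree $g-1$. The degrees of the root line bundles are additive, so for $g\geq2$ and rank at least two there is no analogue of \eqref{RR}. We expect the correspondence to involve a Fourier transform over the first cohomology of the bundle $\n$, as it does for $\mathfrak{sl}_2$ in \cite{HS}.

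Finally, our statements concern chiral blocks. It would be useful to determine how \eqref{main} acts on structure constants, and so to obtain an identity of full correlation functions.

\end{document}
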